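\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\rIV}{\mathrm{IV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Generic blow-up at the Cauchy horizon]{Generic blow-up of the quantum stress tensor at the Cauchy horizon of Reissner--Nordstr\"om--de Sitter black holes}
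\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a massive quantum scalar field on a subextremal Reissner--Nordstr\"om--de Sitter spacetime. Its energy flux at the Cauchy horizon is known to behave like $\cC V^{-2}$, with $\cC$ independent of the Hadamard state. We prove that $\cC$ is a real-analytic function of the parameters and is positive near extremality. Hence $\cC\neq0$ outside a closed set of measure zero, as predicted by Hollands, Wald and Zahn.
\end{abstract}

\maketitle

\section{Introduction \& summary}

\subsection{Quantum fields and strong cosmic censorship}
A charged black hole contains a Cauchy horizon, beyond which initial data no longer determine the fields. Strong cosmic censorship asserts that perturbations make this horizon singular. With a positive cosmological constant, classical perturbations may be too weak to do so. Their regularity at the horizon is governed by the spectral gap of the exterior \cite{HV}, and numerical computations show that it becomes too high near extremality \cite{CCDHJ}.

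Hollands, Wald and Zahn \cite{HWZ} found that quantum fields behave differently. In a Kruskal coordinate $V$ vanishing on the Cauchy horizon, the renormalized flux $\langle T_{VV}\rangle$ has a leading term $\cC V^{-2}$, and $\cC$ is the same for all Hadamard states. Hintz and Klein \cite{HK} extended this universality to any positive spectral gap.

The conclusion that the horizon is singular requires $\cC\neq0$, which \cite{HWZ} predicts for generic parameters. This is not automatic: for the rotating BTZ black hole the analogous term is absent \cite{DRS}. The evidence consists of an exact formula in two dimensions \cite{HWZ} and a numerical evaluation of $\cC$ in four \cite{HKZ}. There are also numerical results for other black holes \cite{ZLO,KSCH}, and an approximate near-extremal calculation for zero cosmological constant \cite{ZO}. We are not aware of a proof that $\cC\ne0$ for any four-dimensional black hole. The difficulty is that $\cC$ is an infinite sum of integrals of no definite sign, which converges only through cancellations.

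In this paper we prove the prediction of \cite{HWZ}.

\subsection{Main result}
The metric is $g=-f\,dt^2+f^{-1}dr^2+r^2g_{\mathbb S^2}$, where
\[
f(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda r^2}{3}.
\]
It is \emph{subextremal} if $f$ has three simple positive zeros $r_-<r_+<r_c$. These are the Cauchy, event and cosmological horizons, with surface gravities $\kappa_h=|f'(r_h)|/2$. Every such triple occurs, and $M,Q^2,\Lambda$ are analytic functions of it. The field is real and satisfies $(\Box_g-\mu^2)\phi=0$. We collect the parameters in $\theta=(r_-,r_+,r_c,\mu)$ and set
\[
\Theta=\{0<r_-<r_+<r_c,\ \mu>0\},\qquad
\Theta'=\{0<r_-\le r_+<r_c,\ \mu>0\}.
\]
The points of $\Theta'\setminus\Theta$ are the extremal black holes. The constant of \cite{HWZ,HKZ} is
\begin{equation}\label{eq:defC}
\cC(\theta)=\frac{\cF(\theta)}{\kappa_-^2},\qquad
\cF(\theta)=\frac1{16\pi^2r_-^2}\sum_{\ell=0}^\infty(2\ell+1)\int_0^\infty\omega\,n_\ell(\omega)\,d\omega .
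\end{equation}
Here $n_\ell$ is an explicit combination of scattering coefficients, given in \eqref{eq:defn} below.

\begin{theorem}\label{thm:main}
The sum and the integrals in \eqref{eq:defC} converge absolutely for all $\theta\in\Theta$. Moreover:
\begin{enumerate}
\item $\cC$ is real-analytic on $\Theta$.
\item For each compact $\cK\subset\Theta'$ there are $c,C>0$ such that
\[
\cC\ge c\,\kappa_-^{-2}-C\quad\hbox{on }\cK\cap\Theta .
\]
In particular $\cC\to+\infty$ at extremality.
\item The set $\cZ=\{\theta\in\Theta:\cC(\theta)=0\}$ is closed in $\Theta$, nowhere dense and of measure zero. If a real-analytic curve in $\Theta$ tends at one end to a point of $\Theta'\setminus\Theta$, then the zeros of $\cC$ along it are isolated and do not accumulate at that end.
\end{enumerate}
\end{theorem}

For example, for \emph{every} choice of $r_+,r_c,\mu$ one has $\cC\neq0$ except for a discrete set of $r_-$. The same holds if $\mu$ is tied to the conformal value $\mu^2=2\Lambda/3$. The numerical results of \cite{HKZ} show changes of sign, so $\cZ$ is not expected to be empty.

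\subsection{Consequence for Hadamard states}
We recall the result of \cite{HWZ,HK}. Consider the union of the exterior, the black hole interior and the cosmological region, joined along the future horizons. Let $v=t+x$, with $x$ the tortoise coordinate, and $V=-\e^{-\kappa_-v}$. Assume that the spectral gap is positive, as it is for $\mu>0$ (see \cite{HV,HWZ}). Then every state $\Psi$ that is Hadamard on this union satisfies
\begin{equation}\label{eq:known}
\lim_{V\to0^-}V^2\langle T_{VV}\rangle_\Psi=\cC(\theta)
\end{equation}
along the radial null geodesics that cross the Cauchy horizon $\{V=0\}$. Together with Thm.~\ref{thm:main} this gives the following.

\begin{corollary}\label{cor}
Let $\theta\in\Theta\setminus\cZ$. For every such state $\Psi$, the flux $\langle T_{VV}\rangle_\Psi$ diverges exactly like $V^{-2}$ and is not integrable along these geodesics. In particular $\Psi$ has no Hadamard extension across the Cauchy horizon. Near extremality the flux tends to $+\infty$.
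\end{corollary}

The limit \eqref{eq:known} is used only for this corollary. The proof of Thm.~\ref{thm:main} starts from \eqref{eq:defC} and is self-contained. The background is fixed throughout, and we make no claim about backreaction or rotating black holes.

\subsection{Outline of proofs}
The starting point is an idea of G\'erard and Wrochna \cite{GW}. To control a state defined by a limit at infinite time, they diagonalize the evolution approximately by means of a Riccati equation. They then show that the \emph{in} and \emph{out} splittings both agree with the resulting reference splitting, up to smoothing operators.

Inside the black hole $x$ is a time coordinate, and the two horizons lie at $x=\mp\infty$. The constant $\cC$ compares an \emph{in} state, regular at the event horizon, with an \emph{out} state, regular at the Cauchy horizon. We apply the idea of \cite{GW} mode by mode, but solve the Riccati equation for complex $r$. The error then becomes exponentially small in $\ell$, uniformly up to extremality.

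The link with $\cC$ is an exact identity (Lemma \ref{lem:id}). It splits $n_\ell$ into a positive term, which describes radiation from the cosmological horizon falling into the black hole, and a remainder. The remainder is expressed through the currents of one solution continued around both horizons. At extremality the positive term survives, while the negative part of the remainder contributes $O(\kappa_-^2)$. This proves (2).

For (1) there is a further obstacle. A complex change of $\theta$ of size $1/\ell$ can move quasinormal frequencies onto the real axis. We therefore rotate the frequency contour together with the orbital frequency of the photon sphere, and prove that it meets no pole. The two-constants theorem then carries the exponential decay from real to complex $\theta$.

Several tools are classical. Continuation of modes around a horizon goes back to \cite{Un,DR}; see \cite{CLMR} for the use of monodromy in black hole scattering. The complex WKB method is presented in \cite{Ol}, and complex scaling was applied to black holes in \cite{SZ}. For scattering in the interior see \cite{KS}.

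\subsection{Plan of the paper}
Sect.~\ref{sec:prelim} introduces the modes and proves the identity for $n_\ell$. Sect.~\ref{sec:ric} contains the Riccati estimates and the decay of $n_\ell$. In Sect.~\ref{sec:zeros} we exclude poles for complex parameters. Thm.~\ref{thm:main} is proved in Sect.~\ref{sec:proof}. Three auxiliary proofs are deferred to Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letters $c,C$ denote positive constants that are independent of $\ell$ and $\omega$, and uniform for $\theta$ in the compact set under consideration. We write $\lambda=\sqrt{\ell(\ell+1)}$ and $a_h=\pi\omega/\kappa_h$ for $h\in\{-,+,c\}$. If $X(\omega,\theta)$ is holomorphic, we set $X^*(\omega,\theta)=\overline{X(\bar\omega,\bar\theta)}$.

We use one elementary estimate twice. Let $u''+\omega^2u=bu$ on $\rr$, with $\omega>0$ and $b\in L^1(\rr)$ complex. If $u\sim c_1^\pm\e^{-\ii\omega s}+c_2^\pm\e^{\ii\omega s}$ as $s\to\pm\infty$, then variation of constants and Gronwall's inequality give
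\begin{equation}\label{eq:gron}
|c_1^-|+|c_2^-|\le(|c_1^+|+|c_2^+|)\exp(\|b\|_{L^1}/\omega).
\end{equation}

\subsection{The radial equation}
The fourth zero of $f$ is $r_o=-(r_-+r_++r_c)$. Set $d=(r_+-r_-)/2$ and
\[
\Delta=r^2f=(r-r_-)(r-r_+)D(r),\qquad D(r)=\tfrac\Lambda3(r_c-r)(r-r_o).
\]
Since $\kappa_-=d\,D(r_-)/r_-^2$, we have $cd\le\kappa_-\le Cd$ on compact subsets of $\Theta'$. As in \cite{HWZ}, we label the regions
\[
\rI=(r_+,r_c),\qquad \rII=(r_-,r_+),\qquad \rIV=(0,r_-).
\]
In all of them we use the tortoise coordinate
\[
x=\sum_{h\in\{o,-,+,c\}}f'(r_h)^{-1}\log|r-r_h|,\qquad dx=dr/f .
\]
Thus $x\to-\infty$ at $r_+$, and $x\to+\infty$ at $r_-$ and $r_c$.

The function $\e^{-\ii\omega t}Y_{\ell m}\,\psi/r$ solves the field equation if and only if
\begin{equation}\label{eq:schr}
\psi_{xx}+\omega^2\psi=\cV_\ell\psi,\qquad
\cV_\ell=\lambda^2W+\cV_0,\quad W=\frac f{r^2},\quad \cV_0=f\Big(\frac{f'}r+\mu^2\Big).
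\end{equation}
In terms of $\varphi=\psi/r$ this reads
\begin{equation}\label{eq:rad}
(\Delta\varphi_r)_r+\Big(\frac{\omega^2r^4}{\Delta}-\lambda^2-\mu^2r^2\Big)\varphi=0 .
\end{equation}
On each side of a horizon $r_h$ there are Frobenius solutions $\psi\sim\e^{\pm\ii\omega x}$. They equal $|r-r_h|^{\pm\ii\omega/f'(r_h)}$ times a function holomorphic at $r_h$, and this function is the same on both sides.

The Wronskian $[\psi,\chi]=\psi\chi_x-\chi\psi_x$ is constant. For real parameters and $\omega>0$, the \emph{current}
\begin{equation}\label{eq:cur}
J(\psi)=-\omega^{-1}\Im(\bar\psi\psi_x)=-\omega^{-1}\Im(\bar\varphi\Delta\varphi_r)
\end{equation}
is constant in each region. If $\psi\sim c_1\e^{-\ii\omega x}+c_2\e^{\ii\omega x}$ at one end, then $J(\psi)=|c_1|^2-|c_2|^2$.

\subsection{The mode sum}
For $\omega>0$ define solutions $F$ in $\rII$ and $K$ in $\rI$ by
\begin{align*}
F&\sim A\e^{-\ii\omega x}+B\e^{\ii\omega x}\ \hbox{ at }r_+,&
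F&\sim\e^{-\ii\omega x}\ \hbox{ at }r_-,\\
K&\sim\e^{-\ii\omega x}+\cR\e^{\ii\omega x}\ \hbox{ at }r_+,&
K&\sim\cT\e^{-\ii\omega x}\ \hbox{ at }r_c.
\end{align*}
Then $|A|^2-|B|^2=1$, $|\cR|^2+|\cT|^2=1$ and $\cT\ne0$. In this notation the integrand of \cite{HWZ,HKZ} is
\begin{equation}\label{eq:defn}
n_\ell=|A\cT|^2\coth a_c+(|A\cR|^2+|B|^2)\coth a_+-\frac{2\Re(A\cR\bar B)}{\sinh a_+}-\coth a_- .
\end{equation}

Conventions for the scattering coefficients vary, so we recall where \eqref{eq:defn} comes from. The flux $\cF$ is the difference of $\langle T_{vv}\rangle$ on the Cauchy horizon in the Unruh state and in a comparison state regular there. The mode $\e^{-\ii\omega t}F$ equals $\e^{-\ii\omega v}$ on that horizon, and it continues backwards into $\rI$ as $A\e^{-\ii\omega t}K$. Its data on the past cosmological horizon are $A\cT\e^{-\ii\omega v}$. On $r=r_+$ take the affine parameter $U=\mp\e^{-\kappa_+(t-x)}$, negative in $\rI$ and positive in $\rII$. There the data are $A\cR|U|^{\ii\omega/\kappa_+}$ for $U<0$ and $BU^{\ii\omega/\kappa_+}$ for $U>0$. The Unruh state is the vacuum for the affine parameters of these two hypersurfaces, and splitting the data into positive and negative affine frequencies gives the first three terms. The last term comes from the comparison state.

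\subsection{Continuation around the horizons}
Set
\begin{equation}\label{eq:GH}
\beta=\frac{\e^{a_+/2}B-\e^{-a_+/2}A\cR}{\sqrt{2\sinh a_+}},\quad
G_\ell=\frac{|A\cT|^2}{\e^{2a_c}-1},\quad
H_\ell=|\beta|^2-\frac1{\e^{2a_-}-1}.
\end{equation}
Let $K^\uparrow$ be the analytic continuation of $K$ through $\{\Im r>0\}$. Denote its currents in the three regions by $J_\rI,J_\rII,J_\rIV$.

\begin{lemma}\label{lem:id}
One has $n_\ell=2(G_\ell+H_\ell)$, $J_\rI=|\cT|^2$, $J_\rII=2\sinh a_++\e^{-a_+}J_\rI$ and
\begin{equation}\label{eq:id}
H_\ell=\frac{\e^{-a_+}J_\rI-\e^{a_-}J_\rIV}{2\sinh a_+\,(\e^{2a_-}-1)} .
\end{equation}
Consequently, if $|J_\rI|+|J_\rIV|\le\varepsilon J_\rII$ with $\varepsilon\le\frac12$, then
\begin{equation}\label{eq:cons}
|\cT|^2\le4\varepsilon\sinh a_+,\qquad |H_\ell|\le\frac{2\varepsilon}{\e^{a_-}-1}.
\end{equation}
\end{lemma}

\begin{proof}
Expanding $|\beta|^2$ shows that the two middle terms of \eqref{eq:defn} add up to
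\[
2|\beta|^2+|A\cR|^2-|B|^2=2|\beta|^2+1-|A\cT|^2 .
\]
This gives $n_\ell=2(G_\ell+H_\ell)$.

Passing above $r_+$ from right to left multiplies the solutions $\e^{\mp\ii\omega x}$ by $\e^{\pm a_+/2}$. Hence in $\rII$ we have
\[
K^\uparrow\sim\e^{a_+/2}\e^{-\ii\omega x}+\e^{-a_+/2}\cR\,\e^{\ii\omega x}\quad\hbox{at }r_+,
\]
which gives the formula for $J_\rII$. Write $K^\uparrow\sim c_1\e^{-\ii\omega x}+c_2\e^{\ii\omega x}$ at the end $r_-$ of $\rII$. Evaluating $[F,K^\uparrow]$ at both ends, we obtain
\begin{equation}\label{eq:c2}
c_2=\frac{[F,K^\uparrow]}{2\ii\omega}=-\sqrt{2\sinh a_+}\;\beta .
\end{equation}
Passing above $r_-$ multiplies $\e^{\mp\ii\omega x}$ by $\e^{\mp a_-/2}$. Since $|c_1|^2=J_\rII+|c_2|^2$, it follows that
\[
\e^{a_-}J_\rIV=|c_1|^2-\e^{2a_-}|c_2|^2=J_\rII-(\e^{2a_-}-1)|c_2|^2 .
\]
With \eqref{eq:c2} this is \eqref{eq:id}. The last hypothesis implies $J_\rII\le4\sinh a_+$, and \eqref{eq:cons} follows.
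\end{proof}

\subsection{Holomorphic dependence}
Let $j$ be the solution in $\rI$ with $j\sim\e^{-\ii\omega x}$ at $r_c$. Let $k_\rI$ and $k_\rII$ be the solutions in $\rI$ and $\rII$ asymptotic to $\e^{\ii\omega x}$ at $r_+$. Define
\[
E_\ell=[j,k_\rI],\qquad P_\ell=[F,k_\rII],\qquad S_\ell=[F,j^\uparrow].
\]
We call $E_\ell$ the Jost function. For $\omega>0$ we have $j=K/\cT$, so $E_\ell=2\ii\omega/\cT$, $A\cT=P_\ell/E_\ell$ and $c_2=S_\ell/E_\ell$. Therefore
\begin{equation}\label{eq:hol}
\omega n_\ell=\frac{2\omega}{\e^{2a_c}-1}\,\frac{P_\ell P_\ell^*}{E_\ell E_\ell^*}
+\frac{\omega}{\sinh a_+}\,\frac{S_\ell S_\ell^*}{E_\ell E_\ell^*}
-\frac{2\omega}{\e^{2a_-}-1}.
\end{equation}

\begin{lemma}\label{lem:crude}
Let $\theta_0\in\Theta$. There are a complex ball $\cU$ centered at $\theta_0$ and a domain $\cD=\{|\Im\omega|<\varepsilon(1+|\Re\omega|)\}$, $\varepsilon>0$, such that:
\begin{enumerate}
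\item $E_\ell,P_\ell,S_\ell$ extend holomorphically to $\cD\times\cU$, where they are bounded by $\e^{C(1+\ell+|\omega|)}$;
\item $|E_\ell(\omega,\theta_0)|\ge\e^{-C(1+\ell+\omega)}$ for all $\omega\ge0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:crude}. For small $\varepsilon$ and $\cU$, the three thermal factors in \eqref{eq:hol} are holomorphic on $\cD\times\cU$ and bounded by $C(1+|\omega|)$. In particular $\omega n_\ell$ extends continuously to $[0,\infty)\times\Theta$.

\section{The Riccati equation in the complex domain}\label{sec:ric}

\subsection{Approximate diagonalization}
Let $r(z)$ be a nonconstant holomorphic solution of $r_z^2=\Delta(r)$, and let $\ell\ge1$. For a nonzero solution $\varphi$ of \eqref{eq:rad}, the function $y=\varphi_z/(\lambda\varphi)$ satisfies
\begin{equation}\label{eq:ric}
y_z=\lambda(1-y^2+e_0+e_1y),\qquad
e_0=\frac1{\lambda^2}\Big(\mu^2r^2-\frac{\omega^2r^4}{r_z^2}\Big),\quad
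e_1=-\frac{r_{zz}}{\lambda r_z}.
\end{equation}
When $e_0,e_1$ are small, the variables $\lambda\varphi\pm\varphi_z$ approximately diagonalize the equation. Their ratio
\[
\sigma=\frac{\lambda\varphi+\varphi_z}{\lambda\varphi-\varphi_z}=\frac{1+y}{1-y}
\]
measures the distance of $\varphi$ from the reference solution $\e^{-\lambda z}$. Reversing the direction of $z$ replaces $\sigma$ by $1/\sigma$. The next two lemmas allow complex $\omega$ and $\theta$.

\begin{lemma}\label{lem:ric}
Let $z(s)=z_0+s\vartheta$, $0\le s\le s_1$, where $|\vartheta|=1$ and $\Re\vartheta\le-\gamma<0$. Assume that $|e_0|+|e_1|\le\eta<\gamma$ on this segment and that $|\sigma(z_0)|\le1$. Then
\[
|\sigma(z(s))|\le\e^{-2\gamma\lambda s}|\sigma(z_0)|+(1-\e^{-2\gamma\lambda s})\frac\eta\gamma .
\]
In particular $|\sigma(z(s))|<1$ for $s>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ric},
\[
\sigma_z=2\lambda\sigma+\tfrac\lambda2\big(e_0(\sigma+1)^2+e_1(\sigma^2-1)\big).
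\]
As long as $|\sigma|\le1$, this gives $\frac d{ds}|\sigma|\le2\lambda(\eta-\gamma|\sigma|)$. The right side is negative when $|\sigma|=1$, so the closed unit disc is preserved. Integrating the inequality proves the lemma.
\end{proof}

\subsection{Frobenius solutions}
Let $r_h$ be a simple zero of $\Delta$, and let $r(z)$ solve
\begin{equation}\label{eq:rz}
r_{zz}=\tfrac12\Delta'(r),\qquad r(0)=r_h,\quad r_z(0)=0 .
\end{equation}
Then $r_z^2=\Delta(r)$ and $r$ is even. Choose $\rho>0$ so that $r$ is holomorphic near $\{|z|\le\rho\}$ and $r_z\neq0$ for $0<|z|\le\rho$.

\begin{lemma}\label{lem:frob}
Let $\varphi\ne0$ be a solution of \eqref{eq:rad} that equals a power of $r-r_h$ times a function holomorphic at $r_h$. If $|e_0|+|e_1|\le\frac12$ on the segments $[\rho,\ii\rho]$ and $[\rho,-\ii\rho]$, then $|\sigma(\rho)|>1$.
\end{lemma}

\begin{proof}
The function $\varphi_r/\varphi$ is single-valued and meromorphic near $r_h$. Hence $y$ is odd near $z=0$, and by continuation it is odd in the whole disc. Thus $\sigma(-z)=1/\sigma(z)$. If $|\sigma(\rho)|\le1$, Lemma \ref{lem:ric} with $\gamma=1/\sqrt2$ gives both $|\sigma(\ii\rho)|<1$ and $|\sigma(-\ii\rho)|<1$. This is a contradiction.
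\end{proof}

\subsection{Comparison of the two splittings}
The next proposition is the main estimate. Its constants are uniform up to extremality.

\begin{proposition}\label{prop:cur}
Let $\cK\subset\Theta'$ be compact. There are $\delta,c,\lambda_0>0$ such that for $\theta\in\cK\cap\Theta$, $\lambda\ge\lambda_0$ and $0<\omega\le\delta d\lambda$,
\[
|J_\rI|+|J_\rIV|\le\e^{-c\lambda}J_\rII,\qquad \e^{-c\lambda}\le\tfrac12 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the coordinate.} Let $r(z)$ solve \eqref{eq:rz} with $r_h=r_+$, and write $r=r_m+dw$ with $r_m=(r_++r_-)/2$. Then
\[
w_z^2=(w^2-1)D(r_m+dw),\qquad w(0)=1 .
\]
The corresponding second order equation depends analytically on $\theta\in\Theta'$, including $d=0$.

Along the imaginary axis $w$ decreases from $1$ to $-1$, which it reaches at $z=\ii L$, where
\[
L=\int_{-1}^1\frac{dw}{\sqrt{(1-w^2)D}} .
\]
We have $w_z=\ii|w_z|\ne0$ on $(0,\ii L)$. The function $w$ is even about $0$ and about $\ii L$, with $w_{zz}(0)>0>w_{zz}(\ii L)$. By compactness we can therefore fix $z_1>0$ with the following properties:
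\begin{itemize}
\item $w$ is holomorphic near the rectangle $[0,3z_1]+\ii[0,L]$, and $w_z$ vanishes there only at $0$ and $\ii L$;
\item $\Im w>0$ inside the rectangle;
\item $r$ maps the bottom, left and top sides, without the points $0$ and $\ii L$, into $\rI$, $\rII$ and $\rIV$ respectively.
\end{itemize}
Consider the points
\[
p_\rI=3z_1,\qquad p_\rII=\ii L/2,\qquad p_\rIV=z_1+\ii L .
\]
The directions of the segments $[p_\rI,p_\rII]$ and $[p_\rI,p_\rIV]$ have real part at most $-\gamma$, for some uniform $\gamma\in(0,1)$. On these segments $c\le|w_z|\le C$ and $|w_{zz}|+|r|\le C$.

Along the real axis $r$ increases to $r_c$, which it reaches at $Z=\int_{r_+}^{r_c}\Delta^{-1/2}dr\ge c$. Fix a uniform $\rho$ as in Lemma \ref{lem:frob} for the horizon $r_c$. Decreasing $z_1$ and $\rho$, we may assume $Z-\rho-p_\rI\ge c$. On $[p_\rI,Z-\rho]$ we have $r-r_+\ge cd$ and $r_c-r\ge c$. Hence $r_z^2=\Delta\ge cd^2$ there, and $|r_{zz}/r_z|=|\Delta'|/(2\sqrt\Delta)\le C$.

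It follows that
\[
|e_0|+|e_1|\le C\Big(\frac1\lambda+\frac{\omega^2}{d^2\lambda^2}\Big)
\]
on these three segments, and also on the two segments of Lemma \ref{lem:frob} at $r_c$. Given $\eta>0$, we choose $\delta$ small and $\lambda_0$ large so that the right side is at most $\eta$. We take $\eta$ small compared with $\gamma$ and $z_1$.

\emph{Step 2: transport.} Let $\varphi=K^\uparrow/r$. It is a Frobenius solution at $r_c$. Lemma \ref{lem:frob}, in the coordinate $Z-z$, gives $|\sigma(Z-\rho)|<1$. By Lemma \ref{lem:ric} along the real axis, $|\sigma(p_\rI)|\le2\eta$ if $\lambda_0$ is large. The same lemma then gives $|\sigma|\le2\eta/\gamma$ on $[p_\rI,p_\rII]$ and $[p_\rI,p_\rIV]$.

So $|y+1|\le C\eta$ on these two segments, with $C$ independent of $\eta$. Integrating $\varphi_z=\lambda y\varphi$, we obtain
\[
|\varphi(p_\rII)|\ge\e^{(3z_1-C\eta)\lambda}|\varphi(p_\rI)|,\qquad
|\varphi(p_\rIV)|\le\e^{(2z_1+C\eta)\lambda}|\varphi(p_\rI)| .
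\]
For small $\eta$ this yields
\begin{equation}\label{eq:size}
\max\big(|\varphi(p_\rI)|,|\varphi(p_\rIV)|\big)\le\e^{-z_1\lambda/2}|\varphi(p_\rII)| .
\end{equation}

\emph{Step 3: the currents.} At each of the three points, \eqref{eq:cur} reads
\[
J=-\omega^{-1}\lambda d\,|\varphi|^2\Im(w_zy).
\]
At $p_\rII$ we have $w_z=\ii|w_z|$ and $\Re y\le-\frac12$, so $J_\rII\ge c\,\omega^{-1}\lambda d\,|\varphi(p_\rII)|^2$. At the other two points $|J|\le C\omega^{-1}\lambda d\,|\varphi|^2$. Now use \eqref{eq:size} and increase $\lambda_0$.
\end{proof}

\subsection{Decay of the integrand}
At high frequency we need the classical fact that reflection above an analytic barrier is exponentially small.

\begin{lemma}\label{lem:refl}
Let $\cK\subset\Theta$ be compact and $\delta>0$. Then $|B|\le C\e^{-c\omega}$ for $\theta\in\cK$ and $\omega\ge\delta(1+\lambda)$.
\end{lemma}

The proof is in Appendix \ref{app:refl}.

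\begin{proposition}\label{prop:decay}
Let $\cK\subset\Theta$ be compact. For $\theta\in\cK$, $\ell\in\nn$ and $\omega>0$,
\[
|\omega n_\ell(\omega)|\le C(1+\omega^{-1})\,\e^{-c(\ell+\omega)} .
\]
\end{proposition}

\begin{proof}
On $\cK$ the quantity $d$ is bounded below. First let $\lambda\ge\lambda_0$ and $\omega\le\delta\lambda$, with $\delta$ small. By Prop.~\ref{prop:cur} and \eqref{eq:cons},
\[
\omega|H_\ell|\le C\e^{-c\lambda},\qquad|\beta|^2\le C/\omega,\qquad|\cT|^2\le4\e^{-c\lambda}\sinh a_+ .
\]
The definition of $\beta$, with $|B|\ge|A|-1$ and $|\cR|\le1$, gives
\[
2\sinh(a_+/2)\,|A|\le\e^{a_+/2}+\sqrt{2\sinh a_+}\,|\beta| .
\]
Hence $|A|\le C(1+\omega^{-1})$, and so $\omega G_\ell\le C(1+\omega^{-1})\e^{a_+-c\lambda}$. We decrease $\delta$ so that $a_+\le c\lambda/2$. The claim follows in this range.

Outside this range, either $\omega\ge\delta'(1+\lambda)$ for a fixed $\delta'>0$, or $\ell$ and $\omega$ are both bounded. In the first case Lemma \ref{lem:refl} gives $|A|\le C$ and $|\beta|\le C\e^{-c\omega}$, so each term in \eqref{eq:GH} is $O(\e^{-c\omega})$. In the second case we use the continuity of $\omega n_\ell$.
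\end{proof}

\section{Zeros of the Jost function}\label{sec:zeros}

\subsection{The photon sphere}
We have $W_r=-2r^{-5}(r^2-3Mr+2Q^2)$. Since $W$ vanishes at the three horizons, one root of the quadratic lies in $\rII$ and the other, $r_0$, lies in $\rI$. Both roots are therefore simple. Thus $r_0$ is the only critical point of $W$ in $\rI$, and it is a nondegenerate maximum. Set
\[
\Omega(\theta)=W(r_0)^{1/2}.
\]
Fix $\theta_0\in\Theta$. Then $r_0$ and $\Omega$ are holomorphic near $\theta_0$.

In this section we translate $x$ so that $x=0$ at $r_0(\theta)$. This multiplies the Frobenius solutions by nonzero constants. For $\theta$ near $\theta_0$, the solution of $r_x=f(r)$, $r(0)=r_0$, is holomorphic in a region $|\Im x|<\alpha_0(1+|\Re x|)$, and there
\[
|W|+|\cV_0|\le C\e^{-c|x|}.
\]
On bounded sets this follows from holomorphic dependence for ODEs. At the ends it holds because $\e^{f'(r_h)x}$ is a holomorphic coordinate at $r_h$.

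For $\alpha>0$ and real $l,n$ with $l^2+n^2=1$, put
\[
q(s)=\e^{2\ii\alpha}\big(l^2W(\e^{\ii\alpha}s)-n^2\Omega^2\big),\qquad s\in\rr .
\]

\begin{lemma}\label{lem:mult}
Let $0<n_0<1/\sqrt2$. There are $\alpha\in(0,\alpha_0/2)$ and a complex neighborhood of $\theta_0$ with the following property. For each $l\ge0$, $n\ge n_0$ with $l^2+n^2=1$, there is a smooth function $m(s)$ such that, for all $\theta$ in that neighborhood,
\[
|m|\le C,\quad\Re m\ge c,\quad\Re(mq)\ge c\min(s^2,1),\quad|m_s|^2\le C\Re(mq).
\]
The constants do not depend on $l,n,\theta$.
\end{lemma}

The proof is in Appendix \ref{app:mult}.

\subsection{Absence of zeros on the rotated contour}

\begin{proposition}\label{prop:zeros}
There is a complex ball $\cU$ centered at $\theta_0$ such that $E_\ell(\Omega(\theta)\nu,\theta)$ and $E^*_\ell(\Omega(\theta)\nu,\theta)$ are nonzero for all $\theta\in\cU$, $\ell\in\nn$ and $\nu\ge0$.
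\end{proposition}

\begin{proof}
For small $\cU$ we have $\omega=\Omega(\theta)\nu\in\cD$. The ball is invariant under conjugation and $\Omega(\bar\theta)=\overline{\Omega(\theta)}$, so it suffices to treat $E_\ell^*$. If $E_\ell^*=0$, there is a nonzero solution $\psi$ that is a multiple of the Frobenius solution $\e^{-\ii\omega x}$ at $r_+$ and of $\e^{\ii\omega x}$ at $r_c$. We exclude this in three ranges.

\emph{Case 1: $\nu\le\delta\lambda$ and $\lambda$ large.} Let $r(z)$ solve \eqref{eq:rz} with $r_h=r_+$. By the implicit function theorem, $r_z$ has a zero $Z(\theta)$ close to the real number $Z(\theta_0)$, and $r(Z)=r_c$. Fix a small $\rho>0$. If $\cU$ and $\delta$ are small and $\lambda$ is large, then $|e_0|+|e_1|\le\frac12$ on $[Z-\rho,\rho]$ and on the segments of Lemma \ref{lem:frob} at both horizons. Moreover, the direction of $[Z-\rho,\rho]$ is close to $-1$.

Lemma \ref{lem:frob} at $r_c$ gives $|\sigma(Z-\rho)|<1$. Hence $|\sigma(\rho)|<1$ by Lemma \ref{lem:ric}. But Lemma \ref{lem:frob} at $r_+$ gives $|\sigma(\rho)|>1$, a contradiction.

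\emph{Case 2: $\nu\ge\delta\lambda$ and $N=(\lambda^2+\nu^2)^{1/2}$ large.} Put $(l,n)=(\lambda,\nu)/N$. Then $n\ge n_0$ for some $n_0\in(0,1/\sqrt2)$ depending only on $\delta$. Take $\alpha$ and $m$ from Lemma \ref{lem:mult}, and shrink $\cU$ so that $|\arg\Omega|<\alpha/2$. On the line $x=\e^{\ii\alpha}s$, the solution $\psi$ and its derivative decay exponentially at both ends, and
\[
\psi_{ss}=(N^2q+\e^{2\ii\alpha}\cV_0)\psi .
\]
Multiplying by $m\bar\psi$ and integrating by parts, we get
\[
\int_\rr m|\psi_s|^2+m_s\psi_s\bar\psi+m(N^2q+\e^{2\ii\alpha}\cV_0)|\psi|^2\,ds=0 .
\]
Take the real part. By Lemma \ref{lem:mult} and the Cauchy--Schwarz inequality, the term with $m_s$ can be absorbed for large $N$. This leaves
\[
\int_\rr|\psi_s|^2+N^2\min(s^2,1)|\psi|^2\,ds\le C\int_\rr|\psi|^2ds .
\]
The left side is at least $cN\int|\psi|^2ds$. To see this, bound $\psi$ on $|s|\le N^{-1/2}$ by its derivative and by its values on $N^{-1/2}\le|s|\le2N^{-1/2}$. So $\psi=0$ for large $N$, again a contradiction.

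\emph{Case 3: the remaining $(\ell,\nu)$.} These form a compact set, on which $E_\ell^*\neq0$ at $\theta_0$ by Lemma \ref{lem:crude}(2). We shrink $\cU$ once more and use continuity.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Convergence and analyticity}
Fix $\theta_0\in\Theta$. Let $\cU$ be a ball, with real points in a compact subset of $\Theta$, on which Lemma \ref{lem:crude} and Prop.~\ref{prop:zeros} hold. For fixed $\ell$ and $\nu\ge0$, the function
\[
\theta\mapsto C(1+\ell+\nu)-\log|E_\ell(\Omega(\theta)\nu,\theta)|
\]
is harmonic on $\cU$. It is nonnegative if $C$ is large, and at $\theta_0$ it is $O(1+\ell+\nu)$ by Lemma \ref{lem:crude}(2). By Harnack's inequality, $|E_\ell|\ge\e^{-C(1+\ell+\nu)}$ on the concentric ball $\cU'$ of half the radius. The same bound holds for $E_\ell^*$.

Let $h_\ell(\omega,\theta)$ be the right side of \eqref{eq:hol}. It follows that $h_\ell(\Omega(\theta)\nu,\theta)$ is holomorphic in $\theta\in\cU'$ and
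\begin{equation}\label{eq:hcrude}
|h_\ell(\Omega(\theta)\nu,\theta)|\le\e^{C(1+\ell+\nu)} .
\end{equation}
For $\ell,k\in\nn$ set $N=1+\ell+k$ and
\[
I_{\ell k}(\theta)=\Omega(\theta)\int_k^{k+1}h_\ell(\Omega(\theta)\nu,\theta)\,d\nu .
\]
This function is holomorphic on $\cU'$ and bounded there by $\e^{C_1N}$. At real points,
\begin{equation}\label{eq:Ireal}
|I_{\ell k}(\theta)|\le C\e^{-c_1N}.
\end{equation}
For $k\ge1$ this is Prop.~\ref{prop:decay}. For $k=0$ we combine that proposition with \eqref{eq:hcrude} and use
\[
\int_0^1\min\big(\e^{CN},C\e^{-cN}/\nu\big)\,d\nu\le C'N\e^{-cN}.
\]
The same estimates hold with $|h_\ell|$ in place of $h_\ell$, which proves the absolute convergence of \eqref{eq:defC}. At real points we have
\begin{equation}\label{eq:series}
16\pi^2r_-^2\,\cF(\theta)=\sum_{\ell,k}(2\ell+1)I_{\ell k}(\theta).
\end{equation}

Now let $\theta=\theta'+\ii\theta''$ be close to $\theta_0$, with $\theta',\theta''$ real and $\theta''\ne0$. Consider
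\[
\zeta\mapsto I_{\ell k}\big(\theta'+\zeta\theta''/|\theta''|\big)
\]
on an upper half-disc of fixed radius. The bound \eqref{eq:Ireal} holds on the diameter, and the bound $\e^{C_1N}$ holds on the arc. The harmonic measure $\tau$ of the arc, seen from $\zeta=\ii|\theta''|$, is $O(|\theta''|)$. By the two-constants theorem,
\[
|I_{\ell k}(\theta)|\le C\exp\big(-(1-\tau)c_1N+\tau C_1N\big)\le C\e^{-c_1N/2}
\]
on a small complex ball independent of $\ell$ and $k$. The series \eqref{eq:series} converges uniformly on this ball. Thus $\cF$ and $\cC$ are real-analytic near $\theta_0$, which proves (1).

\subsection{Positivity near extremality}
Let $\cK\subset\Theta'$ be compact and $\theta\in\cK\cap\Theta$. By Lemma \ref{lem:id},
\[
8\pi^2r_-^2\,\cF=\sum_\ell(2\ell+1)\int_0^\infty\omega\,(G_\ell+H_\ell)\,d\omega .
\]

We first bound the contribution of $H_\ell$ from below. For every $\ell$ we have $H_\ell\ge-(\e^{2a_-}-1)^{-1}$, so
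\[
\int_0^\infty\omega H_\ell\,d\omega\ge-\frac{\kappa_-^2}{24}.
\]
For $\lambda\ge\lambda_0$ we use instead Prop.~\ref{prop:cur} and \eqref{eq:cons} in the range $\omega\le\delta d\lambda$. Since $d\ge c\kappa_-$, this gives
\[
\int_0^\infty\omega H_\ell\,d\omega\ge
-2\e^{-c\lambda}\int_0^\infty\frac{\omega\,d\omega}{\e^{\pi\omega/\kappa_-}-1}
-\int_{\delta d\lambda}^\infty\frac{\omega\,d\omega}{\e^{2\pi\omega/\kappa_-}-1}
\ge-C\kappa_-^2\e^{-c'\lambda}.
\]
Summing over $\ell$, the total contribution of the $H_\ell$ is at least $-C\kappa_-^2$.

All the $G_\ell$ are nonnegative, and we keep only $G_0$. In region $\rI$,
\[
\int_\rr|\cV_0|\,dx=\int_{r_+}^{r_c}\Big|\frac{f'}r+\mu^2\Big|\,dr\le C,
\]
uniformly up to extremality. By \eqref{eq:gron}, the coefficient $\cT$ for $\ell=0$ satisfies $|\cT|\ge\e^{-C/\omega}$. Since $|A|\ge1$ and $\kappa_c\ge c$,
\[
\int_0^\infty\omega G_0\,d\omega\ge\int_0^\infty\frac{\omega\,\e^{-2C/\omega}}{\e^{2\pi\omega/\kappa_c}-1}\,d\omega\ge c>0 .
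\]
Hence $\cF\ge c-C\kappa_-^2$, which is (2).

\subsection{The zero set}
The set $\Theta$ is open and convex. By (1) and (2), $\cC$ is real-analytic on it and does not vanish identically. Its zero set is therefore closed, nowhere dense and of measure zero. Along a curve as in (3), $\cC$ is a real-analytic function of one variable, and by (2) it is positive near the extremal end. This proves (3) and completes the proof of Thm.~\ref{thm:main}. \qed

\appendix
\section{}\label{app}

\subsection{Proof of Lemma \ref{lem:crude}}\label{app:crude}
Fix a horizon $r_h$ and one side of it, and put $b=f'(r_h)$. The function $X=\e^{bx}$ is a holomorphic coordinate at $r_h$, depending holomorphically on $\theta$. In this coordinate,
\[
\cV_\ell=\sum_{i\ge1}v_iX^i,\qquad|v_i|\le C(1+\lambda^2)C_1^i .
\]
The Frobenius solutions are $\e^{\pm\ii\omega x}\sum_{n\ge0}u_nX^n$, where $u_0=1$ and
\[
bn(bn\pm2\ii\omega)\,u_n=\sum_{i=1}^nv_iu_{n-i}.
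\]
If $\varepsilon$ and $\cU$ are small, then $|bn\pm2\ii\omega|\ge cn$ on $\cD\times\cU$. So the numbers $M_n=\max_{i\le n}|u_i|(2C_1)^{-i}$ satisfy
\[
M_n\le M_{n-1}\max\big(1,C(1+\lambda^2)n^{-2}\big).
\]
Since $\prod_{n\le a}(a/n)^2\le\e^{2a}$ for all $a>0$, we get $M_n\le\e^{C(1+\lambda)}$.

Put $N=1+\ell+|\omega|$. At a fixed point near $r_h$, the Frobenius solutions and their derivatives are thus holomorphic in $(\omega,\theta)$ and bounded by $\e^{CN}$. Along a fixed compact path avoiding the zeros of $\Delta$, the pair $(\varphi,\Delta\varphi_r/N)$ solves a linear system with coefficients $O(N)$. Gronwall's inequality then gives (1).

For (2), first take $\omega=0$. Then $\varphi=k_\rI/r$ is regular at $r_+$, with $\varphi(r_+)=1/r_+$, and
\[
\Delta\varphi_r=\int_{r_+}^r(\lambda^2+\mu^2r'^2)\,\varphi(r')\,dr' .
\]
So $\varphi$ is increasing. It grows at most logarithmically at $r_c$, where $j/r$ is regular. Evaluating the Wronskian at $r_c$ gives
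\[
E_\ell(0,\theta_0)=\frac1{r_c}\int_{r_+}^{r_c}(\lambda^2+\mu^2r^2)\,\varphi\,dr\ge c>0 .
\]
By (1) and Cauchy's estimate, $|E_\ell(\omega,\theta_0)|\ge c/2$ for $0\le\omega\le\e^{-C(1+\ell)}$. For larger $\omega$ we use $|E_\ell|=2\omega/|\cT|\ge2\omega$. \qed

\subsection{Proof of Lemma \ref{lem:refl}}\label{app:refl}
In $\rII$, the functions $W$ and $\cV_0$ are holomorphic in a strip around the real $x$-axis and decay exponentially there, uniformly on $\cK$. On the axis $W<0$. Since $\lambda/\omega\le1/\delta$, the function
\[
p=(1-\lambda^2W/\omega^2)^{1/2}
\]
is holomorphic in a smaller uniform strip, with $\Re p\ge\frac12$, and $p-1$ decays exponentially. Hence $\zeta(x)=\int_0^xp$ is injective on that strip. Its image contains a strip $|\Im\zeta|\le\eta$, with $\eta>0$ uniform. Moreover, $\zeta-x$ tends to real constants at the two ends.

The function $u=p^{1/2}F$ solves
\[
u_{\zeta\zeta}+\omega^2u=bu,\qquad b=p^{-2}\cV_0+p^{-1/2}(p^{1/2})_{\zeta\zeta},
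\]
and $|b|\le C\e^{-c|\zeta|}$ after decreasing $\eta$. Up to a constant of modulus one, $u\sim\e^{-\ii\omega\zeta}$ at the right end. At the left end $u\sim A'\e^{-\ii\omega\zeta}+B'\e^{\ii\omega\zeta}$, with $|B'|=|B|$. By the Frobenius expansions these asymptotics hold throughout the strip.

Apply \eqref{eq:gron} on the line $\zeta=s-\ii\eta$. It gives $|B|\e^{\eta\omega}\le\e^{-\eta\omega}\e^{C/\omega}$. Since $\omega\ge\delta$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:mult}}\label{app:mult}
\emph{Step 1.} We show that for $\theta=\theta_0$ and small $\alpha$, one has $q(s)\notin(-\infty,0]$ unless $s=0$ and $l=n$. Taylor's formula in $\alpha$ and $W_x(0)=0$ give
\[
\Im W(\e^{\ii\alpha}s)\le\alpha\,sW_x(s)+C\alpha^2s^2\e^{-c|s|}.
\]
Here $sW_x(s)\le0$ for all $s$, and $sW_x(s)\le-cs^2$ on each bounded interval. Suppose that $q(s)\in(-\infty,0]$. Then
\begin{equation}\label{eq:neg}
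l^2\Im W(\e^{\ii\alpha}s)=|q(s)|\sin2\alpha .
\end{equation}
Choose $S$, independent of $\alpha$, so that $|W(\e^{\ii\alpha}s)|\le n_0^2\Omega^2/2$ for $|s|\ge S$. For such $s$ we have $|q|\ge n_0^2\Omega^2/2$. Then \eqref{eq:neg} gives $C\alpha^2\ge c\sin2\alpha$, which is false for small $\alpha$.

For $|s|\le S$ and small $\alpha$ we have $\Im W(\e^{\ii\alpha}s)\le-c\alpha s^2$. So \eqref{eq:neg} forces $ls=0$ and $q=0$, which means $s=0$ and $l=n$.

We now fix $\alpha<\pi/6$ small. The limiting values $q(\pm\infty)=-\e^{2\ii\alpha}n^2\Omega^2$ also avoid $(-\infty,0]$.

\emph{Step 2.} Near the exceptional point, for complex $\theta$ near $\theta_0$,
\[
q=\e^{2\ii\alpha}\Omega^2(l^2-n^2)-\e^{4\ii\alpha}l^2s^2\big(b+O(s)\big),\qquad b=-\tfrac12W_{xx}(0).
\]
The numbers $b$ and $\Omega^2$ are positive at $\theta_0$, and $l^2-n^2$ is real. We treat the closed arcs $l\ge n$ and $l\le n$ separately. Set $m_0=\ii\e^{-3\ii\alpha}$ on the first arc and $m_0=\ii\e^{-\ii\alpha}$ on the second. In both cases $\Re m_0>0$, and
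\[
\Re(m_0q)\ge c\,(s^2+|l^2-n^2|)
\]
near the exceptional point, for all $\theta$ close to $\theta_0$.

\emph{Step 3.} Consider the product of $[-\infty,\infty]$ with one of the two arcs. It is compact. At any point of it other than the exceptional one, Step 1 shows that the constant $m=\e^{-\ii\arg(q)/2}$ satisfies $\Re m>0$ and $\Re(mq)>0$. These inequalities persist in a neighborhood of the point, for $\theta$ near $\theta_0$.

Both inequalities are preserved by convex combinations. We patch finitely many such constants and $m_0$ with a partition of unity whose $s$-derivatives are bounded. We arrange that $m=m_0$ in a neighborhood of the exceptional point. Inside this neighborhood $m_s=0$, and outside it $\Re(mq)\ge c$. The four bounds follow. \qed

\end{document}
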